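\documentstyle[preprint,aps]{revtex}
\tightenlines

\begin{document}

\draft
\title{Hausdorff Dimension of Anyonic Paths from Poincar\'e Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We consider highest-weight fields of fractional spin $s\geq 0$ in $2+1$
dimensions, free or interacting. We prove that the Euclidean propagator along
the spin axis, when locally integrable, is the Green function of exactly one
L\'evy process. Its paths have Hausdorff dimension $h=2-2s-\eta$, where
$\eta\geq 0$ is the anomalous exponent of the field. The conjectured formula
$h=2-2s$ is therefore a sharp upper bound, attained by free anyons for all
$0\leq s<1$. No L\'evy process of larger dimension can reproduce the propagator
with a bounded spin factor. For a free anyon we also identify the proper time
with a Hausdorff measure of the path. The world lines of independent free
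anyons are almost surely disjoint simple arcs if and only if every spin is at
least the semion value $1/4$.
\end{abstract}

In this letter we derive the Hausdorff dimension of anyonic paths from
Poincar\'e invariance and the positivity of the Hilbert space metric. The
formula $h=2-2s$, $0\leq s\leq 1/2$, was proposed by da Cruz \cite{R1} as an
interpolation between Polyakov's values, $h=2$ for the scalar and $h=1$ for
the Dirac particle \cite{R2,R3}. It was continued periodically to all spins in
\cite{R4}. To our knowledge it has remained an inference from power counting.
The path integral of \cite{R1} does not give it: that integral inverts a
Klein-Gordon operator in which $s$ only shifts the mass, and its Euclidean
paths are Brownian for every $s$. L\'evy paths have been used in quantum
mechanics with the index as a free parameter \cite{R5}. Here the whole process
is determined by the field.

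Let $H$, $\vec P$, $J$ and $K_\pm$ be the generators of the Poincar\'e group,
with $[J,K_\pm]=\pm K_\pm$ and $[K_+,K_-]=2J$. We say that a field $\varphi$ has
{\it weight} $s$ if the state $\Phi=\varphi(0)|0\rangle\neq 0$ obeys
\begin{equation}
\label{hw}
J\Phi=s\Phi,\qquad K_+\Phi=0,
\end{equation}
or the mirror image of these equations. The scalar field has $s=0$ and a
component of the Dirac field has $s=1/2$. For fractional $s>0$,
Eq.(\ref{hw}) describes the extremal component of the fields that interpolate
between bosons and fermions in \cite{R6}. We assume that $\Phi$ is a
superposition of massive Wigner representations, and that $e^{-tH}\Phi$ has
finite norm for $t>0$. The dynamics is otherwise arbitrary.

Take the unit vector $n$ as Euclidean time axis and spin axis, and write
$x=tn+\vec y$ with $t>0$ and $\vec y\perp n$. The propagator, its value along
the axis, and the anomalous exponent are
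\begin{equation}
\label{def}
G_n(x)=\langle\Phi|e^{-tH+i\vec y\cdot\vec P}|\Phi\rangle,\qquad
G(r)=G_n(rn),\qquad
\eta=\limsup_{r\to 0}\frac{\ln\left[r^{1+2s}G(r)\right]}{\ln(1/r)}.
\end{equation}
We denote by $Z$ the total K\"all\'en-Lehmann weight of $\Phi$, defined below
Eq.(\ref{F}). A free field has $Z=1$.

A L\'evy process $Y_\tau$ in ${\bf R}^3$ has stationary independent increments,
starts at the origin unless stated otherwise, and may be killed at an
independent exponential time $\zeta$. These are the translation invariant
Markov sums over paths. The Green measure is
$U(A)={\bf E}\int_0^\zeta 1(Y_\tau\in A)\,d\tau$. We require it to be locally
finite and call its density the Green function. We write $\dim Y$ for the
Hausdorff dimension of the set of visited points. For $s\geq 0$ we prove the
following.

(A) {\it $G(|x|)$ is the Green function of a L\'evy process $X$ if and only if
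it is locally integrable, and $X$ is then unique. This is the case when
$2s+\eta<2$, and never when $s\geq 1$.}

(B) {\it Almost surely,}
\begin{equation}
\label{main}
\dim X=h\equiv 2-2s-\eta .
\end{equation}
{\it One always has $\eta\geq 0$, and $\eta=0$ if $Z<\infty$. Every value
$0<h\leq 2-2s$ occurs.}

(C) {\it Suppose that a L\'evy process $Y$ gives the whole propagator with a
bounded spin factor. That is, for every $n$ there are complex functionals
$\sigma_n(\tau)$ of the path, bounded by a common constant, such that}
\begin{equation}
\label{sf}
G_n(x)\,d^3x={\bf E}\int_0^\zeta\sigma_n(\tau)\,1(Y_\tau\in d^3x)\,d\tau,
\qquad n\cdot x>0.
\end{equation}
{\it Then $\dim Y\leq h$ almost surely. If $Z<\infty$ and $s<1$, some such $Y$
attains the bound. In the other direction, take any measurable process with
stationary increments, Markov or not, killed at an independent positive time.
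If its Green function is $G$, its dimension is almost surely at least $h$.}

(D) {\it For a free anyon with $0<s<1$, let ${\cal H}^g$ be the Hausdorff
measure with gauge $g(r)=r^{2-2s}\ln\ln(1/r)$. There is a constant
$0<c_s<\infty$, independent of the mass, such that almost surely
${\cal H}^g(X[0,\tau])=c_s\tau$ for all $\tau<\zeta$.}

(E) {\it Take $N\geq 2$ independent anyons with $0\leq s_i<1$ and $Z_i<\infty$,
started at distinct points, and put}
\begin{equation}
\label{hN}
h_N=3-N-2\sum_{i=1}^N s_i .
\end{equation}
{\it If $h_N\leq 0$, the $N$ paths almost surely have no common point. If
$h_N>0$, the set of common points has dimension at most $h_N$ almost surely,
and equal to $h_N$ with positive probability. The world lines, obtained by
filling the jumps with straight segments, are almost surely disjoint simple
arcs if and only if all $s_i\geq 1/4$.}

The probabilistic tools used below are classical. What is new is that
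Eq.(\ref{hw}) forces the propagator into the class to which they apply, and the
consequences of this for anyons. Throughout, $c$ and $C$ are positive
constants, and $B(x,r)$ is a closed ball, with $B_r=B(0,r)$.

We begin with the spectral form of the propagator. In the Wigner
representation of mass $M$ and spin $j$, put $E=M\cosh\chi$ and
$p_1+ip_2=Me^{i\theta}\sinh\chi$. The invariant measure is
$d^2p/[(2\pi)^2 2E]$, and
\begin{equation}
J=-i\partial_\theta+j,\qquad
K_\pm=e^{\pm i\theta}\left(\partial_\chi\pm i\coth\chi\,\partial_\theta
\mp j\tanh\frac{\chi}{2}\right).
\end{equation}
The generators act separately in each representation, so each component of
$\Phi$ solves Eq.(\ref{hw}). The first equation gives $e^{ik\theta}f(\chi)$
with $k=s-j$ an integer. The second gives
$f'/f=k\coth\chi+j\tanh(\chi/2)$, whence
\begin{equation}
f\propto\cosh^{2s}\frac{\chi}{2}\;\tanh^k\frac{\chi}{2}.
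\end{equation}
For $k<0$ this is not square integrable at $\vec p=0$, so $k\geq 0$. Summing
$|f|^2$ over the components, we find positive measures $\rho_k(dM)$ such that
\begin{eqnarray}
G_n(x)&=&\int\frac{d^2p}{(2\pi)^2}\sum_{k\geq 0}\int\rho_k(dM)\,
\frac{(E+M)^{2s}}{2E}\left(\frac{E-M}{E+M}\right)^k
e^{-Et+i\vec p\cdot\vec y},\label{Gn}\\
G(r)&=&\frac{1}{4\pi}\int_0^\infty F(E)\,e^{-Er}\,dE,\qquad
F(E)=\sum_{k\geq 0}\int_{M<E}\rho_k(dM)\,(E+M)^{2s}
\left(\frac{E-M}{E+M}\right)^k .\label{F}
\end{eqnarray}
We define $Z=\sum_k\int\rho_k(dM)$. The proofs use only these two formulas, and
remain valid if the $\rho_k$ have atoms at $M=0$.

The {\it free anyon} of mass $m\geq 0$ and spin $s$ has $\rho_0=\delta_m$ and
no other term. For $s=0$ it gives $G=e^{-mr}/4\pi r$. For $s=1/2$ it gives
$G=(2m+1/r)e^{-mr}/4\pi r$, the positive eigenvalue of the Euclidean Dirac
propagator. For $m=0$ it gives $G\propto r^{-1-2s}$. This last kernel also
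arises for particles carrying flux. In planar Chern-Simons-matter theory with
't Hooft coupling $\lambda$, the stable straight Wilson line ending on matter
of spin $s=\lambda/2$ has expectation value proportional to $r^{-1-\lambda}$
\cite{R7}.

Now we prove (A). For $s\geq 0$ and $k\geq 0$, every term of $F$ is a
nondecreasing function of $E$. Hence $dF$ is a positive measure, and
integration by parts shows that $G$ is a positive superposition of Yukawa
potentials,
\begin{equation}
\label{yuk}
G(r)=\int_{[0,\infty)}\frac{e^{-Er}}{4\pi r}\,dF(E).
\end{equation}
The integral of $e^{-E|x|}/|x|$ over $B_1$ is comparable to $1/(1+E^2)$. Thus
$G$ is locally integrable exactly when
\begin{equation}
\label{S}
S(z)=\int\frac{dF(E)}{z+E^2}
\end{equation}
is finite for $z>0$. In that case $S$ is a Stieltjes function, and $S(q^2)$ is
the Fourier transform of $G$.

We use the theorem that the reciprocal of a nonzero Stieltjes function is a
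complete Bernstein function (\cite{R8}, Theorems 7.3 and 6.2). It gives
\begin{equation}
\label{psi}
\psi(z)\equiv\frac{1}{S(z)}=a_0+a_1z+\int_{(0,\infty)}\frac{z}{z+\xi}\,
\omega(d\xi),
\end{equation}
with $a_0,a_1\geq 0$ and $\omega$ a positive measure. Such a function is the
Laplace exponent of an increasing L\'evy process $T_\tau$, killed at rate $a_0$
(\cite{R8}, Theorem 5.2). Let $\beta$ be an independent Brownian motion with
generator $\nabla^2$, and set $X_\tau=\beta(T_\tau)$. This is a L\'evy process
with characteristic exponent $\psi(q^2)$. Its jumps have the density
\begin{equation}
\label{nu}
\nu(r)=\int\frac{e^{-r\sqrt\xi}}{4\pi r}\,\xi\,\omega(d\xi).
\end{equation}
The Green measure of $T$ has Laplace transform $1/\psi=S$, so it has the
density $u(t)=\int e^{-E^2t}dF(E)$. The Green function of $X$ is therefore
$\int_0^\infty u(t)(4\pi t)^{-3/2}e^{-x^2/4t}dt$, which equals $G(|x|)$ by
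Eq.(\ref{yuk}).

In terms of the einbein $e=2t$, this is the path integral
\begin{equation}
G(|x|)=\frac12\int_0^\infty de\int_{x(0)=0}^{x(1)=x}{\cal D}x\;
\exp\left\{-\int_0^1 L_s\,d\tau\right\},\qquad
L_s=\frac{\dot x^2}{2e}-\ln u\left(\frac e2\right).
\end{equation}
The free scalar has $L_0=\dot x^2/2e+em^2/2$. The massless anyon has
$u=\Gamma(1+s)t^{-s}$, so that $L_s=\dot x^2/2e+s\ln e$ up to a constant.

For uniqueness, let a L\'evy process with exponent $\Psi(q)$ have Green
function $G$. Let $U_1$ be its Green measure with the extra weight $e^{-\tau}$.
The Fourier transform of the resolvent identity $U=U_1+U_1*U$ reads
$S=(1+S)/(1+\Psi)$. Hence $\Psi(q)=\psi(q^2)$, which fixes the law of the
process.

It remains to estimate $G$. Choose $k$ and $M_0$ with $\rho_k([0,M_0])>0$. Then
$F(E)\geq 3^{-k}\rho_k([0,M_0])E^{2s}$ for $E>2M_0$, while
$F(E)\leq Z(2E)^{2s}$ for all $E$. Consequently
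\begin{equation}
\label{bounds}
c\,r^{-1-2s}\leq G(r)\leq C Z\,r^{-1-2s},\qquad r\leq 1 .
\end{equation}
The lower bound excludes local integrability for $s\geq 1$. The definition of
$\eta$ ensures it for $2s+\eta<2$. This proves (A).

We add that a massive free field of weight $s<0$ has no L\'evy representation
either. It has $G=o(1/r)$, which would give $U(B_r)=o(r^2)$. But every L\'evy
process has $U(B_r)\geq cr^2$ for small $r$, by Dynkin's formula applied to a
smooth bump of width $r$. For the free anyon, therefore, the range
$0\leq s<1$ is exact.

Next we turn to the Hausdorff dimension and prove (B) and (C).
Eq.(\ref{bounds}) gives $\eta\geq 0$, and $\eta=0$ for $Z<\infty$. The choice
$\rho_0(dM)=M^{\gamma-1}dM$ gives $F\propto E^{2s+\gamma}$, hence $\eta=\gamma$
for any $\gamma>0$. The two bounds on the dimension follow the argument of
Pruitt \cite{R9}, and start from
\begin{equation}
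\label{ls}
\limsup_{r\to0}\frac{\ln G(r)}{\ln(1/r)}=3-h .
\end{equation}

For the upper bound, let $Y$ be a L\'evy process with
$U(d^3x)\geq c\,G(|x|)d^3x$. Let $Q$ be a closed cube of side $r$, and $Q^*$ the
concentric cube of side $3r$. After hitting $Q$, the process spends a mean time
at least $U(B_r)$ in $Q^*$, by the strong Markov property. Thus
\begin{equation}
\label{hit}
{\bf P}(Y\mbox{ hits }Q)\leq\frac{U(Q^*)}{U(B_r)} .
\end{equation}
Sum this over the cubes of a grid of mesh $r$ that meet a fixed ball. Since $G$
is decreasing, the mean number of cubes hit is at most
$C/U(B_r)\leq C/[r^3G(r)]$. Given $\epsilon>0$, Eq.(\ref{ls}) provides a
sequence $r\to0$ along which this is at most $Cr^{-h-\epsilon}$. By Fatou's
lemma, the part of the path in the ball almost surely has finite
$(h+\epsilon)$-dimensional Hausdorff measure. Hence $\dim Y\leq h$.

For the lower bound, let $Y$ have stationary increments, an independent
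lifetime $\zeta>0$, and Green function $G$. Take $0<a<h$ and put
$w(x)=|x|^{-a}1(|x|\leq1)$. Since
${\bf P}(\zeta>\tau+v)\leq{\bf P}(\zeta>v)$, we have
\begin{equation}
{\bf E}\int_0^{\min(1,\zeta)}d\tau\int_\tau^\zeta d\tau'\,
w(Y_{\tau'}-Y_\tau)\leq\int_{B_1}|x|^{-a}G(|x|)\,d^3x<\infty,
\end{equation}
where the last integral converges by Eq.(\ref{ls}). The path thus almost surely
carries a nonzero measure of finite $a$-energy. Frostman's criterion
(\cite{R10}, Chap. 8) gives $\dim Y\geq a$. This proves the last part of (C).
Both bounds apply to $X$, which proves (B).

Suppose now that Eq.(\ref{sf}) holds. Then $|\int_AG_n\,d^3x|\leq C\,U(A)$ for
every Borel set $A$ with compact closure in the half-space $n\cdot x>0$. So the
absolutely continuous part of $U$ has density at least $|G_n(x)|/C$ at almost
every $x$, simultaneously for a countable dense set of axes $n$. Letting
$n\to x/|x|$ and using the continuity of $G_n(x)$, we obtain
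$U\geq C^{-1}G\,d^3x$. The upper bound above gives $\dim Y\leq h$.

To attain this bound when $Z<\infty$, let $\bar G$ be the function in
Eq.(\ref{F}) with every $k$ replaced by $0$. For the free anyon $\bar G=G$. In
Eq.(\ref{Gn}) put
\[
t=r\cos\alpha,\quad \vec y=(r\sin\alpha,0),\quad
\mu=\sqrt{M^2+p_2^2},\quad E=\mu\cosh v,\quad p_1=\mu\sinh v,
\]
with $|\alpha|<\pi/2$. Then $dp_1/E=dv$, and the exponential becomes
$\exp[-\mu r\cosh(v-i\alpha)]$. The integrand is analytic and rapidly
decreasing between the real axis and the line ${\rm Im}\,v=\alpha$, so we may
shift $v\to v+i\alpha$. The exponential is now $e^{-\mu r\cosh v}$, and $E$ is
replaced in the other factors by $E'=\mu\cosh(v+i\alpha)$. Since
${\rm Re}\,E'>0$, we have $|E'-M|\leq|E'+M|\leq\mu\cosh v+M$. It follows that
\begin{equation}
|G_n(x)|\leq\bar G(|x|).
\end{equation}
By (A) and (B), $\bar G$ is the Green function of a L\'evy process $Y$ of
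dimension $2-2s$. Eq.(\ref{sf}) holds for it with
$\sigma_n(\tau)=G_n(Y_\tau)/\bar G(|Y_\tau|)$. This completes the proof of (C).
In particular, Brownian paths with a bounded spin factor cannot describe any
field with $s>0$.

We can now treat a particle of arbitrary real spin $j$. A field of weight
$s\geq0$ creates it only if $j=\pm(s-k)$ with $k=0,1,\dots$, the lower sign
belonging to the mirror image of Eq.(\ref{hw}). The smallest such weight is
$\min(|j|,\lceil|j|\rceil-|j|)$, and the single term $\rho_k=\delta_m$ realizes
it with $\eta=0$. The largest dimension among these fields is therefore
\begin{equation}
h_{\rm max}(j)=\left\{
\begin{array}{ll}
2-2|j|, & |j|\leq 1/2,\\
2-2\left(\lceil|j|\rceil-|j|\right), & |j|\geq 1/2 .
\end{array}\right.
\end{equation}
This agrees with the periodic rule of \cite{R4} for $|j|\leq1$, and for
$l+1/2\leq|j|\leq l+1$ with $l=1,2,\dots$. It lies strictly below that rule for
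$l<|j|<l+1/2$.

We now prove (D), which gives an exact meaning to the scaling law $L\sim R^h$
of \cite{R1,R2}. For $m=0$, Eq.(\ref{S}) gives
$S_0(z)=(\pi s/\sin\pi s)z^{s-1}$. So $X$ is the isotropic stable process of
index $h=2-2s$, with jump density $\nu_0\propto r^{-3-h}$. For this process,
(D) is Taylor's theorem \cite{R11}. For $m>0$, integration by parts gives
\begin{equation}
S(z)-S_0(z)=-\int_0^m\frac{2E^{1+2s}\,dE}{(z+E^2)^2}
+\int_m^\infty\frac{2E\left[(E+m)^{2s}-E^{2s}\right]dE}{(z+E^2)^2}.
\end{equation}
For ${\rm Im}\,z>0$ we can rotate the second contour to the ray
$E=m+ve^{i\pi/4}$, $v\geq0$. On this ray the numerator is $O(|E|^{2s})$, and
$|E^2-\xi|\geq c(|E|^2+\xi)$ for $\xi\geq16m^2$. Hence $S$ extends continuously
to $z=-\xi+i0$, where
\[
S-S_0=O(\xi^{s-3/2}),\qquad S=S_0\left[1+O(\xi^{-1/2})\right].
\]
Stieltjes inversion of Eq.(\ref{psi}) then gives, for large $\xi$,
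\begin{equation}
\xi\,\omega(d\xi)=\frac1\pi\,{\rm Im}\,\psi(-\xi+i0)\,d\xi
=c\,\xi^{1-s}\left[1+O(\xi^{-1/2})\right]d\xi,
\end{equation}
with the same $c$ as for $m=0$. Bounded values of $\xi$ contribute $O(1/r)$ to
Eq.(\ref{nu}), so $\nu(r)=\nu_0(r)[1+O(r)]$ as $r\to0$. Both densities are
positive, and integrable at infinity. Since $h<2$, we obtain
\begin{equation}
\label{hell}
\int\left(\sqrt\nu-\sqrt{\nu_0}\right)^2d^3x
\leq C+C\int_0^1r^{1-h}dr<\infty .
\end{equation}
Also $a_1=\lim_{z\to\infty}\psi(z)/z=0$, so there is no Gaussian part. Two
symmetric pure-jump L\'evy processes with positive jump densities obeying
Eq.(\ref{hell}) have mutually absolutely continuous laws on every finite time
interval (\cite{R12}, Theorem 33.1). Up to its killing time, the massive path
therefore has the same almost sure properties as the stable one. This proves
(D).

We come to several anyons and prove (E), adapting the methods developed for
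stable processes in \cite{R13}. Put $b_i=1+2s_i$, so that $h_N=3-\sum b_i$. By
Eq.(\ref{bounds}), $G_i$ is comparable to $r^{-b_i}$ on bounded sets. We use
two standard facts. First, a symmetric L\'evy process with Green function $G$
almost surely avoids, at positive times, any Borel set that carries no
probability measure of finite $G$-energy \cite{R14}. Second, a set of
$\sigma$-finite $b$-dimensional Hausdorff measure carries no probability
measure of finite $b$-energy (\cite{R10}, Theorem 8.7). Thus $X^i$ avoids any
fixed set of $\sigma$-finite $b_i$-dimensional measure, and in particular points
and segments.

Let $K$ be a closed ball of diameter less than $1/2$ that contains no starting
point. By Eq.(\ref{hit}), $X^i$ hits a small cube of side $r$ meeting $K$ with
probability at most $Cr^{b_i}$. By independence, the mean number of grid cubes
meeting $K$ and hit by all $N$ paths is at most $Cr^{-h_N}$. This gives the
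upper bound on the dimension when $h_N>0$. If $h_N\leq0$, apply the same count
to the first $N-1$ paths. Since $3-\sum_{i<N}b_i\leq b_N$, their intersection
has $\sigma$-finite $b_N$-dimensional measure, and $X^N$ avoids it.

For the lower bound when $h_N>0$, let $\ell_i$ be the occupation measure of
$X^i$, and define on $K$ the random measure
\[
\mu_\epsilon(d^3x)=d^3x\prod_{i=1}^N\epsilon^{-3}\ell_i(B(x,\epsilon)).
\]
Then ${\bf E}\,\mu_\epsilon(K)\geq c$. The Markov property, applied at the
earlier of the two visits, gives
\begin{equation}
{\bf E}\left[\ell_i(B(x,\epsilon))\,\ell_i(B(y,\epsilon))\right]
\leq C\epsilon^6\max(|x-y|,\epsilon)^{-b_i}.
\end{equation}
Hence ${\bf E}\,\mu_\epsilon(K)^2$ is bounded uniformly in $\epsilon$. So is the
mean energy of $\mu_\epsilon$ for the kernel $r^{-h_N}/\ln^2r$, because
$\int_0^{1/2}dr/(r\ln^2r)$ converges. By the Paley-Zygmund and Markov
inequalities, $\mu_\epsilon$ has mass at least $c$ and energy at most $C$, with a
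probability bounded away from zero. With positive probability this happens
along a sequence $\epsilon\to0$. A weak limit point is then a nonzero measure of
finite energy, supported on the closures of all the paths. It has no atoms, and
each closure adds only countably many points to its path. So the intersection
of the paths has dimension at least $h_N$. Both bounds also hold for a common
starting point, provided that point is discarded.

Now consider the world lines. For the $i$th particle, started at $x_i$, the
mean number of jumps from $d^3x$ to $d^3y$ is
$G_i(|x-x_i|)\,\nu_i(|y-x|)\,d^3x\,d^3y$. The pairs $(x,y)$ whose segment meets
a given line form a Lebesgue null set. So the segments of one world line almost
surely miss those of another. They also miss the other path, which avoids
segments. Thus two world lines meet only where the paths do, and they are
almost surely disjoint if and only if $s_1+s_2\geq1/2$.

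For a single world line, fix a rational time $\tau$ and condition on
$\zeta>\tau$. Seen from $X_\tau$, the future and the time-reversed past are
independent copies of $X$, the second conditioned to survive and stopped at
$\tau$. If $s\geq1/4$, their world lines almost surely meet only at $X_\tau$.
Since $\psi$ is unbounded, $X$ is constant on no interval. Any double point
would therefore be a meeting of past and future, away from $X_\tau$, for some
rational $\tau$. So there are no double points. If $s<1/4$, two independent
copies meet away from their starting point with positive probability. Past and
future then do so as well, for some rational $\tau$. This proves (E).

These results settle the other formulas of \cite{R1} for the fields considered
here. A world line is a continuous curve made of the path and countably many
segments, so its dimension is $\max(1,h)$. For a free anyon this equals $2-2s$
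precisely on $0\leq s\leq1/2$, the interval singled out there. The quantity
proposed there as a topological invariant becomes
\begin{equation}
{\cal W}=h+2s-2N=2-2N-\eta .
\end{equation}
It never exceeds the Euler number of a closed surface of genus $N$, and equals
it exactly when $\eta=0$. The formula $2-2\sum s_i$ proposed for several anyons
is, by (B), the upper bound for a composite field of weight $\sum s_i$. A bound
state described by a free field attains it, but independent anyons do not.
Their product state has weight $\sum s_i$ and propagator $\prod G_i$, so
$\eta=N-1$. Eq.(\ref{main}) then gives $h_N$, the dimension found in (E) for the
set where the paths meet.

Finally, we state the limits of the result. It concerns fields obeying
Eq.(\ref{hw}), and sums over paths given by a probability measure with at most
a bounded spin factor. The factor constructed in (C) depends only on the end
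point of the path. Polyakov's sum over smooth curves, weighted by the phase of
their writhe \cite{R2}, is an oscillatory integral defined by removing a cutoff.
We have not shown that its scaling exponent at fractional spin is given by
Eq.(\ref{main}).

\end{document}
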